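# Liquid bridges between balls, symmetry breaking and Zermelo's navigation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a liquid bridge of least energy between two solid balls in $\mathbb R^3$ is either rotationally symmetric or bounded by a piece of a round sphere. Between three balls it is either mirror symmetric or spherical. Both statements follow from an Alexandrov-type theorem valid in every dimension. The proof uses reflections that preserve the contact angles and decrease the mean curvature. They are related to a navigation problem whose wind turns the capillary conditions on all the balls into free boundary conditions.

## 1. Introduction

By Alexandrov's theorem [1], round spheres are the only closed embedded hypersurfaces of constant mean curvature (CMC) in Euclidean space. Wente extended the proof by reflection to liquid drops.

**Theorem A** ([21]). *A compact connected embedded CMC surface in a half-space of $\mathbb R^3$ that meets the boundary plane at a constant angle is a spherical cap.*

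The same argument shows that a bridge between parallel planes is rotationally symmetric. This fails for a bridge between two solid balls, the basic unit of a wet granular material.

The rotationally symmetric bridges are pieces of Delaunay surfaces and have long been studied [13]. Vogel showed that the convex nodoids among them are unstable [18], and found further instabilities when the balls touch [19]. A second family consists of round spheres centered off the axis. Farmer and Bird [8] computed the bridge of least energy between two touching balls by finite elements, and found it to be spherical whenever it is not rotationally symmetric. To our knowledge it has not been proved, for touching or for separated balls, that these two families contain all minimizers. We prove this here, together with its analogue for three balls.

Two methods are available for rigidity problems of this kind. The first is reflection, in planes [21, 15] or in spheres [12]. Planes give mirror symmetries but do not determine an asymmetric bridge, and inversions change the mean curvature in a way that is hard to control. Park [14] treated CMC annuli with nonvanishing Gauss curvature that are tangent to two equal spheres. The second method is the Heintze–Karcher inequality, which has been applied to wedges under a restriction on the contact angles [9], and to a single ball [20]. We shall use a version of the first method that is related to the normal flow behind the second.

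Let $n\ge2$, and let $B_1,\dots,B_m\subset\mathbb R^{n+1}$ be disjoint open balls with centers $c_i$ and radii $r_i$. Their closures may touch. Put $W=\mathbb R^{n+1}\setminus\bigcup\overline{B_i}$, let $N=(x-c_i)/r_i$ on the wall $\partial B_i$, and fix angles $\theta_i\in(0,\pi)$.

A *capillary domain* is a bounded open set $\Omega\subset W$ whose interface $\Sigma=\overline{\partial\Omega\cap W}$ is a smooth compact embedded hypersurface, with $\partial\Sigma=\Sigma\cap\partial W$ and with $\Omega$ on one side of it. We require that $\Sigma$ avoid the points where two balls touch, and that its outer unit normal $\nu$ and mean curvature $H$ satisfy
$$H=n\kappa\ \text{ on }\Sigma,\qquad \langle\nu,N\rangle=\cos\theta_i\ \text{ on }\Sigma\cap\partial B_i$$
for a constant $\kappa\in\mathbb R$. A component of $\Sigma$ is *spherical* if it lies in a round sphere.

Let $\Pi$ be a hyperplane containing the centers, and let $x\mapsto x'$ be the reflection in $\Pi$. We say that $\Omega$ *leans* with respect to $\Pi$ if the part of $\Omega$ on one side of $\Pi$ is reflected into $\overline\Omega$. Our main result is the following.

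**Theorem 1.1.** *Suppose that the centers are affinely independent and lie in $\Pi$. If a capillary domain leans with respect to $\Pi$, then every component of its interface is either spherical or invariant under the reflection in $\Pi$.*

No assumption is made on the topology, the stability, the contact angles or the sign of $H$. In particular, an interface lying on one side of $\Pi$ has only spherical components. This is an analogue, outside up to $n+1$ balls, of the hemisphere theorem of Ros and Souam [15].

A *minimizer* is a bounded set of finite perimeter $\Omega\subset W$ that minimizes
$$\mathcal E(\Omega)=P(\Omega;W)-\sum_i\cos\theta_i\,\mathcal H^n(\partial^*\Omega\cap\partial B_i)$$
among such sets of the same positive volume.

**Theorem 1.2.** *Let $\Omega\subset W\subset\mathbb R^3$ be a minimizer. Assume that $\theta_i+\theta_j\neq\pi$ whenever $B_i$ and $B_j$ touch.*

1. *If $m=2$, every component of the interface is either spherical or a piece of a Delaunay surface around the line through the centers.*
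2. *If $m=3$ and the centers are not collinear, every component is either spherical or symmetric with respect to the plane through the centers.*

The navigation viewpoint comes from Wang and Xia [20]. They observed that, for Zermelo's navigation problem [3] given by a hyperbolic metric and a constant wind, the capillary condition on a sphere becomes a free boundary condition. They also showed that the mean curvature obeys a useful differential inequality along the corresponding normal flow.

In general no constant wind serves several balls at once, but a conformal Killing field does. This wind can be too strong to define a Finsler metric, so we do not seek an integral inequality. Instead we use maps that agree, to first order, with the normal flow followed by the reflection in $\Pi$. These maps preserve all the contact angles and decrease the mean curvature, strictly so at non-umbilical points. Unless $\Sigma$ is spherical, a continuity argument through these maps shows that $\Omega$ also leans to the opposite side.

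The maps belong to classical Lie sphere geometry [6]. We follow them with a two-point function in the spirit of Andrews [2] and Brendle [4]. We do not know whether stability can replace minimality in Theorem 1.2, and we do not treat minimizers for touching balls with $\theta_i+\theta_j=\pi$.

Section 2 deals with the ordinary reflection. Section 3 constructs the wind and the new reflections. Section 4 proves the two theorems. The Appendix contains the touching principle used in Sections 2 and 4.

## 2. Reflection in a hyperplane

Throughout, $\Pi=\{x_1=0\}$ and $A=W\setminus\overline\Omega$, so that $\overline\Omega\cap\overline A=\Sigma$. We write $S=d\nu$ and $\mathring S=S-\kappa I$. Near a point of $\Sigma$ we extend $\Sigma$ smoothly and denote by $\Phi$ the signed distance with $\nabla\Phi=-\nu$ on $\Sigma$. Locally,
$$\overline\Omega=\overline W\cap\{\Phi\ge0\},\qquad \overline A=\overline W\cap\{\Phi\le0\}.\tag{2.1}$$

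The interior of $\Sigma$ is real analytic. Hence two components of interfaces that share an open piece coincide. Also, a component on which $\mathring S$ vanishes in an open set is umbilical. It is then spherical, because a hyperplane meets $\overline W$ in a connected unbounded set.

**Lemma 2.1.** *Let $u$ be smooth near $p$, with $|\nabla u(p)|=1$.*

(a) *If $u|_{\overline\Omega}$ has a local minimum at $p$, and $\langle\nabla u,N\rangle\le-\cos\theta_i$ at $p$ for each wall $\partial B_i$ through $p$, then $p\in\Sigma$ and $\nabla u(p)=-\nu$.*

(b) *If $u|_{\overline A}$ has a local minimum at $p$, and $\langle\nabla u,N\rangle\le\cos\theta_i$ at $p$ for each such wall, then $p\in\Sigma$ and $\nabla u(p)=\nu$.*

*Proof.* We prove (a); the proof of (b) is the same. If $p\notin\Sigma$, then $p$ lies on a wall and $\nabla u=N$ for some wall through $p$. This contradicts $-\cos\theta_i<1$. The case $p\in\Sigma\cap W$ is clear. If $p\in\partial\Sigma$, then $\nabla u$ is a nonnegative combination of $-\nu$ and $N$. Along the arc from $-\nu$ to $N$, the product with $N$ increases strictly from $-\cos\theta_i$ to $1$. Hence $\nabla u=-\nu$. ∎

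**Lemma 2.2.** *Suppose that $x'\in\overline\Omega$ whenever $x\in\Omega$ and $x_1<0$. Let $\Sigma_0$ be a component of $\Sigma$ with $\Sigma_0'\not\subset\Sigma$. Then $p'\notin\Sigma$ for all $p\in\Sigma_0$ with $p_1<0$, and $\nu_1<0$ on $\Sigma_0\cap\Pi$.*

*Proof.* Suppose first that $p\in\Sigma_0$, $p_1<0$ and $p'\in\Sigma$. The function $x\mapsto\Phi(x')$ has a local minimum on $\overline\Omega$ at $p$. Lemma 2.1 gives $\nu(p')=\nu(p)'$.

Next let $p\in\Sigma_0\cap\Pi$. If $\nu_1(p)>0$, then $p-\varepsilon e_1\in\Omega$ and $p+\varepsilon e_1\in A$ for small $\varepsilon>0$, which is excluded. Suppose that $\nu_1(p)=0$. Then again $\nu(p')=\nu(p)'$. Moreover $e_1$ is tangent to $\Sigma$, and to $\partial\Sigma$ if $p\in\partial\Sigma$.

In both situations Lemma A.1 applies with $f=x_1$ and $X(x)=x'$. An open piece of $\Sigma_0'$ then lies in $\Sigma$, so $\Sigma_0'\subset\Sigma$, a contradiction. ∎

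We say that $\Omega$ *leans strictly* if $\nu_1<0$ on $\Sigma\cap\Pi$ and no $x\in\overline\Omega$ with $x_1<0$ has $x'\in\overline A$.

The set $\overline W$ is a deformation retract of $\mathbb R^{n+1}\setminus\{c_1,\dots,c_m\}$, hence simply connected. So each component $\Sigma_0$ of $\Sigma$ separates $\overline W$ and bounds a capillary domain $\Omega_0$. Its data are either $(\kappa,\theta_i)$ or $(-\kappa,\pi-\theta_i)$.

**Proposition 2.3.** *Suppose that $\Omega$ leans, and let $\Sigma_0$ be a component of $\Sigma$ with $\Sigma_0'\ne\Sigma_0$. After possibly changing the sign of $x_1$, the domain $\Omega_0$ leans strictly.*

*Proof.* The set $\overline W\cap\{x_1<0\}$ is connected and unbounded. If $\Sigma_0$ misses $\Pi$, we may therefore assume $\overline{\Omega_0}\subset\{x_1>0\}$, and there is nothing to prove.

Otherwise $\Sigma_0'$ meets $\Sigma_0$, so $\Sigma_0'\not\subset\Sigma$. By Lemma 2.2, $\Sigma_0\cap\Sigma_0'\subset\Pi$. By the same lemma, we can choose the sign of $x_1$ so that the outer normal of $\Omega_0$ has negative first component on $\Sigma_0\cap\Pi$.

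Put $A_0=W\setminus\overline{\Omega_0}$. Near a point of $\Sigma_0\cap\Pi$, the set $\overline{\Omega_0}$ has the form $\overline W\cap\{x_1\ge u(x_2,\dots,x_{n+1})\}$. Thus, for $x\in\Sigma_0$ near $\Pi$,
$$x_1<0\ \Rightarrow\ x'\notin\overline{A_0},\qquad x_1>0\ \Rightarrow\ x'\notin\overline{\Omega_0}.\tag{2.2}$$
Each component of $\Sigma_0\setminus\Pi$ accumulates at $\Pi$, and its mirror image misses $\Sigma_0$. So (2.2) holds on all of $\Sigma_0$.

The set $T=\{x\in\overline{\Omega_0}:x_1<0,\ x'\in\overline{A_0}\}$ is bounded and relatively closed in $\overline W\cap\{x_1<0\}$. By (2.2), neither $x$ nor $x'$ lies on $\Sigma_0$ when $x\in T$. Hence $T$ is also relatively open, and so it is empty. ∎

## 3. Zermelo's navigation and a family of reflections

Since the centers are affinely independent, there is a function
$$q(x)=-\frac\kappa2|x|^2+\langle b,x\rangle+d,\qquad b\in\Pi,\ d\in\mathbb R,$$
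such that
$$q(c_i)=r_i\cos\theta_i-\frac\kappa2r_i^2\qquad(i=1,\dots,m).\tag{3.1}$$
This is the only use of affine independence. Any function $u$ with $\nabla^2u=-\gamma I$, $\gamma$ constant, satisfies
$$\langle\nabla u(y),y-x\rangle=u(y)-u(x)-\frac\gamma2|x-y|^2.\tag{3.2}$$
Taking $x=c_i$, we obtain on $\partial B_i$
$$\langle\nabla q,N\rangle=\frac q{r_i}-\cos\theta_i,\qquad\langle e_1,N\rangle=\frac{x_1}{r_i}.\tag{3.3}$$

Consider Zermelo's problem for the hyperbolic metric $x_1^{-2}\delta$ and the conformal Killing wind $V=x_1\nabla q-qe_1$. In $\{x_1>0\}$, a front with Euclidean normal $\nu$ advances with velocity
$$\xi=x_1\nu+V.$$
Where $|V|<x_1$, this is the unit normal for the associated Randers metric. By (3.3), $\langle\xi,N\rangle=0$ along all of $\partial\Sigma$. Thus the free boundary property found in [20] holds on every wall at once.

We now write down the reflections associated with this flow. For $\alpha\in[0,\pi]$ put
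$$s=\sin\alpha,\qquad f=x_1\cos\alpha+s\,q,\qquad D=\cos^2\alpha+\Lambda s^2,$$
where $\Lambda=|b|^2+2\kappa d-1$. Direct computation and (3.3) give
$$\nabla^2f=-s\kappa I,\qquad|\nabla f|^2+2s\kappa f=D+s^2,\tag{3.4}$$
$$\langle\nabla f,N\rangle=\frac f{r_i}-s\cos\theta_i\quad\text{on }\partial B_i.\tag{3.5}$$
On $\Sigma$ define $Z=\nabla f+s\nu$ and $g=\langle Z,\nu\rangle$. Then
$$|Z|^2=D-2s\kappa f+2sg,\qquad\langle Z,N\rangle=\frac f{r_i}\ \text{ on }\Sigma\cap\partial B_i.\tag{3.6}$$
Where $Z\neq0$, let $\sigma$ be the linear reflection in $Z^\perp$, and set
$$x^*=x-\frac{2f}{|Z|^2}Z,\qquad\nu^*=\sigma\nu,\qquad\lambda=-\frac{2sf}{|Z|^2}.$$

**Remark 3.1.** Expanding at $\alpha=0$ gives $(x^*)'=x-2\alpha\xi+O(\alpha^2)$. So, to first order, $x\mapsto x^*$ is the navigation normal flow followed by the reflection in $\Pi$. If $s\kappa\neq0$ and $D>0$, the map consists of passing to the parallel hypersurface $x-\nu/\kappa$, inverting in a sphere, and passing back.

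**Lemma 3.2.** *Where $Z\ne0$ the following hold.*

(a) $f(x^*)=-Df(x)/|Z|^2$.

(b) *If $x\in\Sigma\cap\partial B_i$, then $x^*\in\partial B_i$ and $N(x^*)=\sigma N(x)$.*

(c) $dx^*=\sigma(I+\lambda\mathring S)$ *and* $d\nu^*=\kappa\,dx^*+D|Z|^{-2}\sigma\mathring S$.

*Proof.* By Taylor's formula,
$$f(x^*)=\frac f{|Z|^2}\left(|Z|^2-2\langle\nabla f,Z\rangle-2s\kappa f\right).$$
Since $|Z|^2-2\langle\nabla f,Z\rangle=s^2-|\nabla f|^2$, (3.4) gives (a). By (3.6), $\sigma(x-c_i)=x^*-c_i$ on the wall, which is (b).

For $v$ tangent to $\Sigma$ we have
$$dZ(v)=s\mathring Sv,\qquad df(v)=\langle Z,v\rangle,\qquad dg(v)=\langle Z,Sv\rangle.$$
Moreover $d(Z/|Z|^2)=\sigma\,dZ/|Z|^2$. This gives the formula for $dx^*$. Differentiating $\nu^*=\nu-2gZ/|Z|^2$ gives $d\nu^*=\sigma(S-2sg|Z|^{-2}\mathring S)$. Subtract $\kappa\,dx^*$ and use (3.6) to finish. ∎

Where $I+\lambda\mathring S>0$, the map $x^*$ is therefore an immersion with unit normal $\nu^*$. Let $k_1,\dots,k_n$ be the eigenvalues of $\mathring S$, so that $\sum k_j=0$. The mean curvature of $x^*$ is
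$$H^*=n\kappa+\frac D{|Z|^2}\sum_j\frac{k_j}{1+\lambda k_j}=n\kappa-\frac{D\lambda}{|Z|^2}\sum_j\frac{k_j^2}{1+\lambda k_j}.\tag{3.7}$$
If $D>0$, $s>0$ and $f<0$, then $H^*\le n\kappa$, with equality only at umbilical points. This resembles the monotonicity of the Heintze–Karcher deficit in [20].

## 4. Capillary hypersurfaces and symmetry

In Sections 4.1 and 4.2 we assume that **$\Sigma$ is connected and not spherical**.

### 4.1. A two-point inequality

Define
$$\Psi(x,y)=D|x-y|^2+4f(x)f(y),\qquad a(x)=D-2s\kappa f(x).$$
From (3.2), (3.4) and (3.5) we get
$$\nabla_y^2\Psi=2a(x)I,\qquad|\nabla_y\Psi|^2=4a(x)\Psi+16s^2f(x)^2,\tag{4.1}$$
and, for $y\in\partial B_i$,
$$r_i\langle\nabla_y\Psi,N\rangle=\Psi-D\left(|x-c_i|^2-r_i^2\right)-4sr_if(x)\cos\theta_i.\tag{4.2}$$
The same formulas hold with $x$ and $y$ exchanged. Lemma 3.2(a) shows that $\Psi(x,x^*)=0$.

Call $(x,y)$ *admissible* if $x\in\overline\Omega$, $y\in\overline A$ and $f(x)\le0\le f(y)$. For values of $\alpha$ with $D>0$ we consider two conditions.

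**(O)** $\Psi\ge0$ at all admissible pairs.

**(S)** $\Psi>0$ at all admissible pairs with $x\neq y$, and $g<0$ on $\Sigma\cap\{f=0\}$.

Clearly (S) implies (O). At $\alpha=0$ we have $\Psi=|x'-y|^2$, and (S) says that $\Omega$ leans strictly.

**Lemma 4.1.** *If (S) holds at $\alpha_0$, then (O) holds for all $\alpha$ near $\alpha_0$.*

*Proof.* We first show that, at $\alpha_0$, $a>0$ on $\overline\Omega\cap\{f\le0\}$. This is clear if $sf(x)=0$. If $sf(x)<0$ and $a(x)\le0$, then $\Psi(x,\cdot)$ is concave and nonconstant by (4.1). It is then negative at some points $y$ arbitrarily far away. These lie in $A$ and have $f(y)>0$, contradicting (O).

Suppose now that $\alpha_j\to\alpha_0$ and that $\Psi_j(x_j,y_j)<0$ at admissible pairs. By the first step the $y_j$ are bounded. By (S), along a subsequence, $x_j$ and $y_j$ tend to the same point $p\in\Sigma\cap\{f=0\}$. We may also assume that $(y_j-x_j)/|y_j-x_j|\to v$. Then (2.1) gives $\langle v,\nu\rangle\ge0$. Moreover,
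$$D_j|x_j-y_j|^2<-4f_j(x_j)f_j(y_j)\le\left(f_j(y_j)-f_j(x_j)\right)^2,$$
so $\langle\nabla f,v\rangle\ge\sqrt D$.

On the other hand, $\langle\nabla f,\nu\rangle=g-s<0$ at $p$. Hence
$$\langle\nabla f,v\rangle\le|\nabla^\Sigma f|=\sqrt{D+s^2-(s-g)^2}<\sqrt D,$$
a contradiction. ∎

**Lemma 4.2.** *Assume (O) and $s>0$. Let $(x,y)$ be an admissible pair with $x\neq y$ and $\Psi(x,y)=0$. Then $x,y\in\Sigma$, and they lie either both in $W$ or both on the same wall. Moreover $Z(x)\neq0$, $y=x^*$, $\nu(y)=\nu^*(x)$ and $\mathring S(x)=0$.*

*Proof.* Necessarily $f(x)<0<f(y)$. By (4.1), $|\nabla_x\Psi|=4sf(y)$ and $|\nabla_y\Psi|=-4sf(x)$. By (4.2), Lemma 2.1 applies in each variable after normalization. Hence $x,y\in\Sigma$ and
$$\nabla_x\Psi=-4sf(y)\nu(x),\qquad\nabla_y\Psi=-4sf(x)\nu(y).\tag{4.3}$$
Substituting in (4.2) shows that if one of the two points lies on $\partial B_i$, then so does the other.

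We rewrite (4.3) as
$$D(y-x)=2f(y)Z(x)=-2f(x)Z(y).$$
Write $Z=Z(x)$, which is nonzero. Together with $\Psi=0$, these equations give
$$f(y)=-\frac{Df(x)}{|Z|^2},\qquad y=x^*,\qquad Z(y)=\frac{DZ}{|Z|^2}.$$
Since $\nabla f(y)=\nabla f(x)-s\kappa(y-x)$, (3.6) then yields $\nu(y)=\nu^*(x)$.

By (4.3), $(x,y)$ is a critical point of $\Psi$ on $\Sigma\times\Sigma$. Let $v\in T_x\Sigma$ and $t>0$. In the boundary case, $v$ points into $\Sigma$ exactly when $\sigma v$ does, by Lemma 3.2(b). Since the Hessian is even and continuous, it is nonnegative in the direction $(v,t\sigma v)$ in all cases. The mixed derivative in the directions $v$ and $\sigma v$ is
$$-2D\langle v,\sigma v\rangle+4\langle Z,v\rangle\langle Z(y),\sigma v\rangle=-2D|v|^2.$$
Using (4.3) for the pure second derivatives, we obtain
$$2D(1-t)^2|v|^2+4s\left[f(y)\langle\mathring S_xv,v\rangle+t^2f(x)\langle\mathring S_y\sigma v,\sigma v\rangle\right]\ge0.\tag{4.4}$$
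At $t=1$ the left side is a nonnegative quadratic form in $v$ with zero trace, so it vanishes. Its $t$-derivative at $t=1$ must then vanish too, which gives $\mathring S_y=0$. Returning to $t=1$, we get $\mathring S_x=0$. ∎

**Lemma 4.3.** *If (O) holds and $s>0$, then $g\le0$ on $\Sigma\cap\{f=0\}$.*

*Proof.* Suppose that $g(p)>0$ at some $p\in\Sigma\cap\{f=0\}$. Let $E=\mathbb R^{n+1}$ if $p\in W$, and let $E$ be the tangent space of the wall otherwise. By (3.6), $Z\in E$ and $|Z|^2=D+2sg$. Let $\hat\nu\ne0$ be the projection of $\nu$ to $E$. The projection of $\nabla f$ is then $F=Z-s\hat\nu$.

If $g\ge s|\hat\nu|^2$, then $\langle F,\hat\nu\rangle\ge0$ and $|F|^2=D+s^2|\hat\nu|^2>D$. If $g<s|\hat\nu|^2$, the component of $F$ orthogonal to $\hat\nu$ has squared length $D+2sg-g^2/|\hat\nu|^2>D$. In either case, after a small perturbation, we find a unit vector $v\in E$ with
$$\langle v,\nu\rangle>0,\qquad\langle\nabla f,v\rangle>\sqrt D.$$
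Take a curve $\gamma$ through $p$ with velocity $v$, contained in the wall if $p\in\partial\Sigma$. For small $\varepsilon>0$ the pair $(\gamma(-\varepsilon),\gamma(\varepsilon))$ is admissible, and the value of $\Psi$ there is
$$4\varepsilon^2\left(D-\langle\nabla f,v\rangle^2\right)+o(\varepsilon^2)<0.$$
This contradicts (O). ∎

**Proposition 4.4.** *If $s>0$, then (O) implies (S).*

*Proof.* Suppose that (O) holds and (S) fails. By Lemmas 4.2 and 4.3 there is $p\in\Sigma$ of one of two types:

1. $f(p)<0$, and $(p,p^*)$ is a pair as in Lemma 4.2;
2. $f(p)=g(p)=0$.

In the second case $|Z|^2=D$ and $Z=\nabla^\Sigma f$ at $p$. By (3.6), $Z$ is tangent to $\partial\Sigma$ if $p\in\partial\Sigma$. Also $p^*=p$, $\nu^*=\nu$, and $d\nu^*=\sigma S$ at $p$ by Lemma 3.2(c).

In both cases $\lambda\mathring S=0$ at $p$, so $dx^*=\sigma$ there. Let $U$ be a small neighborhood of $p$ in $\Sigma\cap\{f\le0\}$. Then $x^*$ is an immersion on $U$, and $H^*\le n\kappa$ by (3.7).

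We claim that $x^*$ maps $U$ into $\overline\Omega$. First, interior points of $U$ are mapped into $W$. This is clear if $p\in W$. If $p\in\partial B_i$, the function $|x^*-c_i|^2-r_i^2$ vanishes on $\partial\Sigma$ and has positive inward derivative at $p$, by Lemma 3.2(b).

Next, if $f(x)<0$, then $\Psi(x,\cdot)$ vanishes at $x^*$ with nonzero gradient, by (4.1). So (O) excludes $x^*\in A$. The claim follows by continuity.

By Lemma A.1, $x^*$ maps a neighborhood of $p$ in $U$ into $\Sigma$. Hence $H^*=n\kappa$ on an open subset of $\{f<0\}$. By (3.7), $\mathring S=0$ there, so $\Sigma$ is spherical, a contradiction. ∎

### 4.2. Symmetry of leaning domains

If $\Lambda>0$, then $D>0$ for all $\alpha$. If $\Lambda\le0$, the family of reflections degenerates along the way, and we cross the gap by sliding spheres.

Call a function $\ell$ a *model* if $\nabla^2\ell=-\kappa I$ and $|\nabla\ell|^2+2\kappa\ell=1$. Its zero set is a sphere or a hyperplane, with mean curvature $n\kappa$ with respect to $-\nabla\ell$.

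**Lemma 4.5.** *Let $\ell$ be a model.*

(a) *If $\ell(c_i)\ge q(c_i)$ for all $i$, then $\min_{\overline\Omega}\ell\neq0$.*

(b) *If $\kappa>0$ and $\ell(c_i)\le q(c_i)$ for all $i$, then $\max_{\overline A}\ell\neq0$.*

*Proof.* Suppose that the extremum is zero and is attained at $p$. Then $|\nabla\ell(p)|=1$. If $p\in\partial B_i$, then (3.1) and (3.2) give
$$\langle\nabla\ell,N\rangle=-\cos\theta_i-\frac{\ell(c_i)-q(c_i)}{r_i}.$$
Lemma 2.1, applied to $\ell$ in (a) and to $-\ell$ in (b), shows that $p\in\Sigma$ and $\nabla\ell(p)=-\nu$. Near $p$ we therefore have
$$\langle\nabla\ell,\nu\rangle=-\sqrt{1-2\kappa\ell-|\nabla^\Sigma\ell|^2},$$
and hence
$$|\Delta_\Sigma\ell|=n|\kappa|\,\bigl|1+\langle\nabla\ell,\nu\rangle\bigr|\le C\left(|\ell|+|\nabla^\Sigma\ell|\right).$$
The function $\ell$ does not change sign on $\Sigma$, and it vanishes at $p$ together with its tangential gradient. By the strong maximum principle or Hopf's lemma, it vanishes on $\Sigma$ near $p$. So $\Sigma$ is umbilical, a contradiction. ∎

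**Lemma 4.6.** *Let $\Lambda=-\eta^2$ with $\eta\ge0$, and define $\alpha_*\in(0,\pi/2]$ by $\cot\alpha_*=\eta$. If (O) holds on $(0,\alpha_*)$, then it holds for $\alpha$ slightly larger than $\pi-\alpha_*$.*

*Proof.* The functions $\ell_\pm=q\pm\eta x_1$ are models. They are positive multiples of $f$ at $\alpha=\alpha_*$ and at $\alpha=\pi-\alpha_*$, respectively. It suffices to show that $\ell_->0$ on $\overline\Omega$, since then there are no admissible pairs for $\alpha$ near $\pi-\alpha_*$.

If $\kappa=0$, apply Lemma 4.5(a) to $\ell_-+t$ for $t\ge0$. The minimum over $\overline\Omega$ is continuous in $t$, never zero, and positive for large $t$. So it is positive at $t=0$.

If $\kappa\ne0$, consider the models
$$\ell^t=q+tx_1+\frac{\eta^2-t^2}{2\kappa},\qquad\ell^{\pm\eta}=\ell_\pm.$$
For $\kappa<0$ the same argument works with $t\in(-\infty,-\eta]$.

Let $\kappa>0$, and suppose that $\ell_+(x)<0$ for some $x\in\overline\Omega$. As $\alpha\uparrow\alpha_*$ we have $D\to0$, so (O) gives $\ell_+\le0$ on $\overline A$. By Lemma 4.5(b) and continuity, $\ell^t<0$ on $\overline A$ for all $t\ge\eta$. But $\ell^t$ is positive at the point $(b+te_1)/\kappa$, which lies in $A$ for large $t$. This is a contradiction.

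Hence $\ell_+\ge0$ on $\overline\Omega$. Lemma 4.5(a), applied for $t\in[-\eta,\eta]$, now gives $\ell_->0$ on $\overline\Omega$. ∎

*Proof of Theorem 1.1.* Suppose that some component is neither spherical nor invariant. By Proposition 2.3 we may replace $\Omega$ by the domain that this component bounds. So we may assume that $\Sigma$ is connected and that (S) holds at $\alpha=0$. We construct $q$ from the data of this domain.

Let $J=\{\alpha\in(0,\pi):D>0\}$, and let $J_0\subset J$ be the set where (O) holds. The set $J_0$ is closed in $J$, because a pair violating (O) has $f(x)<0<f(y)$ and violates it for nearby $\alpha$ too. It is open by Proposition 4.4 and Lemma 4.1. It contains all small $\alpha>0$ by Lemma 4.1.

If $\Lambda>0$, then $J=(0,\pi)$, so $J_0=J$. If $\Lambda\le0$, then $J=(0,\alpha_*)\cup(\pi-\alpha_*,\pi)$, and Lemma 4.6 again gives $J_0=J$.

Let $x\in\Omega$ with $x_1>0$. For $\alpha<\pi$ close to $\pi$ we have $f(x)<0$ and $a(x)>0$. By (4.1), the function $\Psi(x,\cdot)$ has the negative minimum $-4s^2f(x)^2/a(x)$. Its minimum point tends to $x'$ as $\alpha\to\pi$. Condition (O) therefore excludes $x'\in A$, so $x'\in\overline\Omega$.

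Thus $\Omega$ leans to both sides of $\Pi$. Hence $\overline\Omega'=\overline\Omega$ and $\Sigma'=\Sigma$, a contradiction. ∎

### 4.3. Bridges of least energy

Now let $n=2$. We use the following regularity theorem [17, 7]. Away from the points where two balls touch, the interface of a minimizer is a smooth embedded surface with boundary on $\partial W$. It has constant mean curvature and meets $\partial B_i$ at the angle $\theta_i$. The next lemma deals with the remaining points.

**Lemma 4.7.** *Under the assumptions of Theorem 1.2, every minimizer agrees up to a null set with a capillary domain.*

*Proof.* Let $B_1$ and $B_2$ touch at $z$. We must show that the interface stays away from $z$. Suppose first that $\cos\theta_1+\cos\theta_2<0$.

Choose $k\in(\cos\theta_1,-\cos\theta_2)$, and let $e$ be the normal $N$ of $\partial B_1$ at $z$. For some $\varepsilon>0$ we have $k\langle e,N\rangle\ge\cos\theta_i+\varepsilon$ on both walls near $z$. Let $E\subset W$ be a set of finite perimeter close to $z$. The divergence theorem for the constant field $ke$, followed by the isoperimetric inequality, gives
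$$\mathcal E(E)\ge(1-|k|)P(E;W)+\varepsilon\,\mathcal H^2(\partial^*E\cap\partial W)\ge c|E|^{2/3}.$$

Take $E_t=\Omega\cap\{|x-z|<t\}$ and $\mu(t)=|E_t|$. For almost every small $t$,
$$\mathcal E(\Omega)=\mathcal E(\Omega\setminus E_t)+\mathcal E(E_t)-2\mu'(t).$$
The volume of $\Omega\setminus E_t$ can be restored away from $z$ at a cost of at most $C\mu(t)$, by a volume-fixing variation [11, Section 17.5]. Minimality then gives $c\mu^{2/3}\le2\mu'+C\mu$.

If $\mu(t)>0$ for all $t>0$, this implies $\mu(t)\ge c't^3$ for small $t$. But $|W\cap\{|x-z|<t\}|=O(t^4)$. So $\Omega$ is empty near $z$.

If $\cos\theta_1+\cos\theta_2>0$, the same argument applies to $W\setminus\Omega$ near $z$, with the angles $\pi-\theta_i$. ∎

*Proof of Theorem 1.2.* Let $\Pi=\{x_1=0\}$ be a plane through the centers. Consider the polarization (see [5])
$$\Omega^+=\bigl((\Omega\cup\Omega')\cap\{x_1>0\}\bigr)\cup\bigl((\Omega\cap\Omega')\cap\{x_1<0\}\bigr).$$
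It has the same volume as $\Omega$, and the same wetted area on each ball. Submodularity of the perimeter in $W\cap\{x_1>0\}$ gives $P(\Omega^+;W)\le P(\Omega;W)$. So $\Omega^+$ is a minimizer. By Lemma 4.7 it is a capillary domain, and it leans by construction. Denote its interface by $\Sigma^+$.

Let $\Sigma_0$ be a component of $\Sigma$ that is not invariant under the reflection. We show that it is spherical.

If $\Sigma_0\subset\Sigma'$, then $\Sigma_0$ and $\Sigma_0'$ are distinct components of $\Sigma$, so $\Sigma_0$ misses $\Pi$. The domain $\Omega_0$ then leans, and $\Sigma_0$ is spherical by Theorem 1.1.

Otherwise choose $p\in\Sigma_0\cap W$ outside $\Sigma'\cup\Pi$. The indicator function of $\Omega'$ is constant near $p$. Hence either $\Omega^+=\Omega$ near $p$, or $\Omega^+=\Omega'$ near $p'$. By analyticity, $\Sigma_0$ or $\Sigma_0'$ is a component of $\Sigma^+$. Theorem 1.1, applied to $\Omega^+$, shows again that $\Sigma_0$ is spherical.

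This proves (2). If $m=2$, a non-spherical component is invariant under the reflection in every plane through the axis. It is therefore a CMC surface of revolution, which proves (1). ∎

## Appendix A

We prove the touching principle used in Lemma 2.2 and Proposition 4.4. It is a version of the one in [21]. The corner case goes back to Serrin [16].

**Lemma A.1.** *Let $f$ be a smooth function on $\Sigma$, and let $p\in\Sigma$ with $f(p)\le0$. Let $U$ be a neighborhood of $p$ in $\Sigma\cap\{f\le0\}$. Let $X:U\to\overline\Omega$ be a smooth immersion with unit normal $\nu^*$, such that*
$$H^*\le n\kappa,\qquad X(p)\in\Sigma,\qquad\nu^*(p)=\nu(X(p)).$$
*If $f(p)=0$, assume in addition that:*

- *$X(p)=p$ and $\nabla^\Sigma f(p)\ne0$;*
- *$e=\nabla^\Sigma f(p)/|\nabla^\Sigma f(p)|$ is tangent to $\partial\Sigma$ if $p\in\partial\Sigma$;*
- *$dX=\sigma$ and $d\nu^*=\sigma S$ at $p$, where $\sigma$ is the reflection in $e^\perp$.*

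*Then $X$ maps a neighborhood of $p$ in $U$ into $\Sigma$.*

*Proof.* Let $\Phi$ be the signed distance near $X(p)$, and put $w=\Phi\circ X$. Then $w\ge0$, $w(p)=0$ and $dw(p)=0$. In the metric induced by $X$,
$$\Delta_*w=\Delta\Phi-\nabla^2\Phi(\nu^*,\nu^*)-H^*\langle\nabla\Phi,\nu^*\rangle.$$
The function $\Delta\Phi+n\kappa$ vanishes on $\Sigma$. Since $\Sigma$ is transversal to the walls, this function is $O(\Phi)$ on $\overline\Omega$. Also $\nabla^2\Phi(\nabla\Phi,\cdot)=0$, and $|\nu^*+\nabla\Phi|\le2|\nabla w|$ near $p$. Therefore
$$\Delta_*w=H^*-n\kappa+O(w+|\nabla w|).$$
So $Lw\le0$ for an operator $L=\Delta_*+\langle Y,\nabla\,\cdot\,\rangle-C$ with $Y$ bounded and $C\ge0$.

Shrink $U$ so that its interior is connected, and suppose that $w\not\equiv0$. By the strong maximum principle, $w>0$ in the interior, so $p$ is not an interior point. By Hopf's lemma, $p$ is not a smooth boundary point of $U$. The remaining case is $p\in\partial\Sigma$ with $f(p)=0$.

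Choose coordinates centered at $p$ in which $U=\{y_1\ge0,\ y_2\ge0\}$, with $y_1$ proportional to $-f$ and $\partial\Sigma=\{y_2=0\}$. The two faces are orthogonal at $p$, so we may assume that the metric is Euclidean at $p$. There,
$$\nabla^2w(v,v)=\langle Sv,v\rangle-\langle S\sigma v,\sigma v\rangle=4\langle v,e\rangle\,\bigl\langle Se,\;v-\langle v,e\rangle e\bigr\rangle.$$
Differentiating $\langle\nu,N\rangle=\cos\theta_i$ in the direction $e$ shows that $Se$ is tangent to $\partial\Sigma$. So this quadratic form is $y_1$ times a linear function of $y_3,\dots,y_n$. It is nonnegative on the quadrant, hence zero. Thus $w=O(|y|^3)$.

Now consider
$$\varphi=(y_1y_2)^{5/4}-|y|^{11/4}.$$
The Euclidean Laplacian of the first term is $\frac5{16}(y_1y_2)^{-3/4}(y_1^2+y_2^2)$. Up to a constant, this also bounds all its second derivatives, and its lower-order terms are smaller by a factor $O(|y|)$. Hence, near $p$ and where $\varphi>0$,
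$$L\varphi\ge\tfrac12(y_1y_2)^{1/4}-C'|y|^{3/4}\ge\tfrac12|y|^{11/20}-C'|y|^{3/4}>0.$$
For small $\rho$, the set $\{\varphi\ge0,\ |y|=\rho\}$ is a compact subset of the interior of $U$, where $w>0$. The maximum principle on $\{\varphi>0,\ |y|<\rho\}$ gives $w\ge\varepsilon\varphi$ for some $\varepsilon>0$. Along the ray $y_1=y_2$, $y_3=\dots=y_n=0$, this yields $w\ge c|y|^{5/2}$, contradicting $w=O(|y|^3)$. ∎
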